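\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\head}[1]{\par\vskip2mm\noindent{\bf #1}}
\newcommand{\pf}[1]{\par\vskip2mm\noindent{\it #1}}

\begin{document}
\title{The Hauptvermutung and the Isometry Problem for Definable Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an o-minimal structure over the real field.
Shiota found two compact semialgebraic metric spaces between which there are isometries but no definable one.
We show that the classification of proper definable metric spaces up to isometry is nevertheless tame.
Every isometry between them is isotopic to a definable homeomorphism, so that the metric of a compact definable metric space determines its PL type (Theorem 1).
Each of them is characterized among all metric spaces by a single first-order sentence (Theorem 2).
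Hence its isometry group is a Lie group with finitely many components, and there is an algorithm which decides whether two proper semialgebraic metric spaces are isometric (Theorem 3).
There is no such algorithm for isometric embeddings (Theorem 4).
\end{abstract}
\footnotetext{{\it Key words and phrases}. O-minimal structures, isometries, Hauptvermutung, decidability.}

\section{Introduction}
Homeomorphic compact polyhedra need not be PL homeomorphic \cite{Mi}, and no algorithm tells whether two compact polyhedra are homeomorphic \cite{Mar}.
We ask what becomes of these two problems when the spaces carry definable metrics and homeomorphisms are replaced by isometries.

We work in an o-minimal structure over the real field $\R$.
A {\it definable metric space} is a definable set with a definable metric which induces its Euclidean topology.
The last condition is mild: by Walsberg \cite{W}, a definable set with a separable definable metric is definably isometric to such a space.
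A metric space is {\it proper} if its closed balls are compact.
An {\it isometry} is a distance-preserving bijection, and it is never assumed to be definable.

Shiota \cite{S2} raised the question of definability of isometries.
He answered it affirmatively for Nash metrics and negatively in general.
His counterexample consists of two semialgebraic metrics on a disk such that every isometry between them winds infinitely many times around the center.
Such a map is not definable in any o-minimal structure.
Therefore the o-minimal Hauptvermutung \cite{S-Y,S1}, which says that definably homeomorphic compact polyhedra are PL homeomorphic, does not apply to isometries.
Our first theorem is that its conclusion holds for them all the same.

\head{Theorem 1 (Hauptvermutung for isometries).} {\it An isometry $f:X\to Y$ between proper definable metric spaces is isotopic, through homeomorphisms, to a definable homeomorphism.
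If $X$ is compact, the isotopy can be kept arbitrarily close to $f$.
Moreover, two isometric compact metric spaces have definable triangulations by the same polyhedron even if they are definable in different o-minimal structures.}\vskip2mm

Thus the PL type of a compact definable metric space depends only on the abstract metric space.
Here isometries cannot be replaced by bi-Lipschitz homeomorphisms.
Indeed, there are closed PL manifolds of dimension $\ge5$ which are homeomorphic but not PL homeomorphic \cite{K-S}, and they are bi-Lipschitz homeomorphic by \cite{Su}.

Next we ask how to recognize isometric spaces.
A compact metric space is determined among compact ones by its sets of $k\times k$ distance matrices, $k=1,2,\ldots$ (\cite{G2}; see \cite{FFKN} for a logical formulation).
These are infinitely many conditions, and they give no finite proof that two spaces are isometric.
We show that in the definable case one condition is enough.
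A {\it metric formula} is a first-order formula with two sorts of variables, points and real numbers, which is built from the distance function $d$ and the definable relations on $\R$.
It makes sense in any metric space, the second sort being always $\R$.
For the semialgebraic structure this is the language studied in \cite{S-A-H}, with real parameters allowed.

\head{Theorem 2.} {\it Let $X$ be a proper definable metric space.
There is a metric sentence which holds in a metric space $Y$ if and only if $Y$ is isometric to $X$.
More generally, for each $a\in X^k$ there is a metric formula which holds at $b\in Y^k$ if and only if some isometry $X\to Y$ carries $a$ to $b$.}\vskip2mm

The space $Y$ is arbitrary; it need not be definable, separable or complete.
Properness of $X$ cannot be dropped.
For example, $\R$ with the metric $\min\{|x-x'|,1\}$ satisfies the same sentences as two copies of it at mutual distance 1.
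The reason is that their ultrapowers by a free ultrafilter on a countable set both consist of continuum many copies of the finite hyperreals at mutual distance 1.

Theorem 2 gives an o-minimal counterpart of the theorem of Myers and Steenrod \cite{M-S}.

\head{Corollary.} {\it The isometry group of a proper definable metric space $X$ is a Lie group with finitely many connected components, and each of its orbits in $X^k$ is definable.
In any definable family of metric spaces, the parameters of the members isometric to $X$ form a definable set.}\vskip2mm

The sentence of Theorem 2 can be computed.
In statements on algorithms, semialgebraic sets and metrics are given by first-order formulas with rational coefficients.

\head{Theorem 3 (Solution of the isometry problem).} {\it There is an algorithm which, given a proper semialgebraic metric space $X$ and a semialgebraic metric space $Y$, decides whether they are isometric.}\vskip2mm

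By Shiota's example we cannot prove this by searching for a semialgebraic isometry.
The next theorem shows that we cannot prove it by one quantifier elimination for all spaces of a given complexity either, and that the neighboring problem for embeddings is unsolvable.

\head{Theorem 4.} {\it{\rm(1)} There are semialgebraic families $T_t$ and $T'_t$, $t>1$, of compact metric spaces such that $T_t$ and $T'_t$ are isometric if and only if $t$ is an integer.

{\rm(2)} There is a compact semialgebraic metric space $X$ such that no algorithm decides whether $X$ embeds isometrically in a given compact semialgebraic metric space.}\vskip2mm

Theorems 1 and 3 also hold for the compactifiable spaces of \cite{S2}; see the remark after the proof of Theorem 3.
We do not know whether they hold for all non-proper spaces, nor whether existence of a {\it semialgebraic} isometry is decidable.
The proofs use compactness, and we claim nothing over other real closed fields.

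For Theorem 1 we cut $X$ into small pieces by inequalities on distances.
The pieces and their images under $f$ are definable, although $f$ is not, and we arrange that both are cones.
The tools are Cousin's lemma on tagged partitions and the Alexander trick, which is also used in \cite{S1}.
For Theorem 2 we use distances to finitely many points as coordinates, as Shiota does for Nash metrics.
In general such coordinates exist only locally and only on a dense open set $U$.
The main point is that, when the local models agree, a suitable isometry on one compact part of $U$ continues to the whole of $U$ (Lemma 6).
This is in the spirit of the continuation of local isometries of analytic rigid structures \cite{N,G1}.
We have no analyticity, and a stratification of $U\times U$ takes its place (Lemma 5).

\section{Preparations}
We use freely cell decomposition, dimension theory, definable choice, curve selection and Hardt's triviality theorem (see \cite{D}).
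The last says that, given a continuous definable map and finitely many definable subsets of its source, the target has a finite definable partition over each part of which the map is definably trivial, compatibly with the subsets.
Lemmas 1 and 2 are for Theorem 1, and Lemmas 3--6 for Theorem 2.

Let $X$ be a compact definable set, and $u=(u_1,\ldots,u_k)$ a sequence of nonnegative continuous definable functions on $X$.
Let $N(u)$ denote their common zero set, which is $X$ if $k=0$.
For $\delta\in(0,\infty)^k$, the symbols $\{u\le\delta\}$ and $\{u<\delta\}$ stand for the sets where the inequality holds for every entry.
Set
$$C(\delta)=\{u\le\delta\}\quad\text{and}\quad L(\delta)=\{u\le\delta\}-\{u<\delta\}.$$
We write $v*L$ for the cone with base $L$ and a new vertex $v$, and we set $v*\emptyset=\{v\}$.

\head{Lemma 1.} {\it Assume $k>0$ and $N(u)=\{a\}$, and let $A_j$ be finitely many closed definable subsets of $X$.
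There is $\eta>0$ such that the following holds for every $\delta\in(0,\eta)^k$.
The set $C(\delta)$ misses each $A_j$ with $a\notin A_j$, and there is a definable homeomorphism $\kappa:v*L(\delta)\to C(\delta)$ such that $\kappa=\id$ on $L(\delta)$, $\kappa(v)=a$, and $\kappa(v*(A_j\cap L(\delta)))=A_j\cap C(\delta)$ whenever $a\in A_j$.}

\pf{Proof.} The property depends only on the definable homeomorphism type of the system $(C(\delta),L(\delta),a,A_j\cap C(\delta))_j$.
By the triviality theorem, the set of $\delta$ for which it fails is definable.
Suppose that 0 is in the closure of this set.
Then the set contains a continuous definable curve $\delta(t)$, $0<t\le t_0$, which tends to 0 as $t\to0$.
Set $\delta(0)=0$.
After decreasing $t_0$, each $\delta_i$ is strictly increasing.
Define a continuous definable function on $C(\delta(t_0))$ by
$$w=\max_i\ \delta_i^{-1}\circ u_i.$$
Then $w^{-1}(0)=\{a\}$, $w^{-1}([0,t])=C(\delta(t))$ and $w^{-1}(t)=L(\delta(t))$.
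For small $t_1$, the function $w$ is definably trivial over $(0,t_1]$ compatibly with the $A_j$, and $C(\delta(t_1))$ misses the $A_j$ which do not contain $a$.
Normalize the trivialization $L(\delta(t_1))\times(0,t_1]\to C(\delta(t_1))-\{a\}$ to be the identity at $t_1$.
By compactness it extends to a homeomorphism of the cone.
Thus $\delta(t_1)$ has the property, a contradiction.\qed\vskip2mm

Let $\mathcal A$ be a set of nonnegative continuous definable functions on $X$ with the following two properties.
If $g\in\mathcal A$ and $t\in\R$, then the positive parts $(g-t)^+$ and $(t-g)^+$ are in $\mathcal A$.
For each $a\in X$, some $g_a\in\mathcal A$ has zero set $\{a\}$.
We call a finite sequence $u$ in $\mathcal A$ a {\it frame} if $N(u)$ is one point.

\head{Lemma 2.} {\it Let a number $\eta(u)>0$ be given for every frame $u$.
Then there are finitely many frames $u^i$ and vectors $\delta^i$, with entries in $(0,\eta(u^i))$, such that the sets $\{u^i\le\delta^i\}$ cover $X$ and $\{u^i<\delta^i\}\cap\{u^{i'}\le\delta^{i'}\}=\emptyset$ for $i\ne i'$.}

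\pf{Proof.} Call a finite sequence $u$ in $\mathcal A$ {\it good} if there are finitely many sequences $w^i$ and vectors $\gamma^i$ with the following properties:
each $(u,w^i)$ is a frame; the entries of $\gamma^i$ are in $(0,\eta(u,w^i))$; the sets $\{w^i\le\gamma^i\}$ cover a neighborhood of $N(u)$ in $X$; and $\{w^i<\gamma^i\}\cap\{w^{i'}\le\gamma^{i'}\}=\emptyset$ for $i\ne i'$.
We must show that the empty sequence is good.
First we prove the following statement:\vskip1mm

\noindent{\it Let $g\in\mathcal A$. If $u_t=(u,(g-t)^+,(t-g)^+)$ is good for every $t\in\R$, then $u$ is good.}\vskip1mm

Let $w^{t,i}$ and $\gamma^{t,i}$ be given for $u_t$.
By compactness there is $\theta(t)>0$, smaller than every $\eta(u_t,w^{t,i})$, such that the sets $\{w^{t,i}\le\gamma^{t,i}\}$ cover all points where every entry of $u_t$ is at most $\theta(t)$.
Take a minimal finite cover of a compact interval containing $g(X)$ by intervals $(t-\theta(t),t+\theta(t))$.
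Ordering the centers and choosing points in the overlaps, we obtain
$$c_0<t_1<c_1<\cdots<t_n<c_n$$
such that $g(X)\subset[c_0,c_n]$ and both $c_l-t_l$ and $t_l-c_{l-1}$ are smaller than $\theta(t_l)$.
For all $l$ and $i$, take the sequence $((g-t_l)^+,(t_l-g)^+,w^{t_l,i})$ and the vector $(c_l-t_l,\,t_l-c_{l-1},\,\gamma^{t_l,i})$.
The weak and the strict inequalities define, respectively,
$$\{c_{l-1}\le g\le c_l\}\cap\{w^{t_l,i}\le\gamma^{t_l,i}\}\quad\text{and}\quad\{c_{l-1}<g<c_l\}\cap\{w^{t_l,i}<\gamma^{t_l,i}\}.$$
Hence the disjointness condition holds.
The sets on the left cover all points where every entry of $u$ is at most $\min_l\theta(t_l)$.
This proves the statement.

Now we show that every $u$ is good.
If $N(u)$ is empty, take no $w^i$.
If it is a point, take one empty sequence.
If it is finite, apply the statement successively to the functions $g_a$, $a\in N(u)$, which separate its points.
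Let $k=\dim N(u)>0$, and proceed by induction on $k$.
For $a\in N(u)$, only finitely many fibers of $g_a|_{N(u)}$ have dimension $k$, and the fiber over 0 is not one of them.
So there is $\epsilon_a>0$ such that the fibers over $[0,\epsilon_a)$ have dimension $<k$.
Finitely many sets $\{g_{a_j}<\epsilon_{a_j}\}$ cover $N(u)$.
Then all fibers of the map $(g_{a_j})_j$ on $N(u)$ have dimension $<k$, and we apply the statement successively to the $g_{a_j}$.\qed

\head{Definition 1.} Let $X$ be a definable metric space.
We write $B(x,\epsilon)$ for an open ball, and for $a\in X^k$ we set
$$\phi_a(x)=(d(x,a_1),\ldots,d(x,a_k)).$$
Let $M$ be the set of points near which $X$ is a $C^1$ submanifold, of any dimension.
It is definable, open and dense.
Let $\Sigma$ be the set of points of $M^2$ which have no neighborhood where $d$ is of class $C^1$.
It is definable, closed and nowhere dense in $M^2$.
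For $x\in M$, set $A(x)=\{a\in M:(x,a)\notin\Sigma\}$.
We call $x$ {\it regular} if $A(x)$ is dense in $X$ and, for every $\epsilon>0$, the differentials at $x$ of the functions $d(\cdot,a)$, $a\in A(x)\cap B(x,\epsilon)$, span the cotangent space.
Let $U_0$ be the interior of the definable set of regular points.

\head{Lemma 3.} {\it The set $U_0$ is dense in $X$.}

\pf{Proof.} By counting dimensions, $A(x)$ is dense for all $x$ outside a nowhere dense set.
Suppose that the lemma is false.
Then the spanning condition fails, for some $\epsilon=\epsilon(x)$, at every point of a nonempty definable open set $V\subset M$ of pure dimension $k>0$ on which $A(x)$ is dense.
We can choose $\epsilon(x)$ definably and shrink $V$ so that $\epsilon(x)$ exceeds the diameter of $V$.
Thus for every $x\in V$, the span of the differentials of $d(\cdot,a)$, $a\in A(x)\cap V$, has dimension $<k$.

Take $x\in V$ where this dimension is maximal, say $j$, and $a\in(A(x)\cap V)^j$ which gives a basis of the span.
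The same $a$ gives a basis at all nearby points.
The fiber of $\phi_a$ through $x$ is, near $x$, a manifold of dimension $k-j>0$.
Let $C\subset V$ be a small definable $C^1$ arc in it.
For $b\in V$, the derivative of $d(\cdot,b)$ along $C$ vanishes at each $x'\in C$ with $(x',b)\notin\Sigma$.
Since every $A(x')$ is dense, $\Sigma\cap(C\times V)$ has dimension $\le k$.
Hence for $b$ in a dense subset of $V$ there are only finitely many exceptional $x'$, and $d(\cdot,b)$ is constant on $C$.
By continuity it is constant on $C$ for all $b\in V$.
This is absurd for $b\in C$.\qed

\head{Definition 2.} A {\it local isometry} is an isometry between open subsets of metric spaces.
For any metric space $Y$, let $U(Y)$ be the open set of images of points of $U_0$ under local isometries from $X$ to $Y$.
Set $U=U(X)$, and fix an integer $m\ge\max\{\dim X,1\}$.
We call an isometry $g:B(x,\delta)\to B(y,\delta)$ with $g(x)=y$ {\it standard} if there are $a\in X^m$ and $b\in Y^m$ such that its graph is
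$$\{(x',y')\in B(x,\delta)\times B(y,\delta):\phi_a(x')=\phi_b(y')\}.$$
We note the following fact:\vskip1mm

\noindent$(*)$ {\it For $x\in U$ and $\epsilon>0$ there are $a\in B(x,\epsilon)^m$ and $\delta\in(0,\epsilon)$ such that $\phi_a$ is injective on $B(x,\delta)$.
Consequently every isometry $g:B(x,\epsilon)\to B(y,\epsilon)$ with $g(x)=y$ is standard on $B(x,\delta)$.}\vskip1mm

\noindent The first assertion holds on $U_0$ by the inverse function theorem, and hence on $U$.
For the second, take $b=g(a)$.
A standard isometry is described by finitely many points and one number.
So a metric formula can quantify over standard isometries from $X$ to $Y$, the points of $X$ being tuples of real numbers.
In particular, $U(Y)$ is defined by a metric formula independent of $Y$, and $U$ is definable.

A {\it marking} of a metric space $Y$ is a continuous map from $Y^2$ to a Euclidean space.
Markings of $X$ are assumed to be definable, and formulas on marked spaces may use the marking.
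An {\it isomorphism} between subsets of marked spaces is an isometry which preserves the markings.
For a pair $p=(x_1,x_2)$, set $B(p,\delta)=B(x_1,\delta)\cup B(x_2,\delta)$.
A {\it $\delta$-isomorphism from $p$ to $q=(y_1,y_2)$} is an isomorphism $B(p,\delta)\to B(q,\delta)$ which carries $x_j$ to $y_j$, $j=1,2$.
It is {\it standard} if it is so on both balls.
A {\it germ from $p$ to $q$} is the germ at $\{x_1,x_2\}$ of a $\delta$-isomorphism for some $\delta$, and we call $p$ and $q$ {\it equivalent} if there is one.
By $(*)$, every germ from a pair in $U^2$ has a standard representative.
Hence the equivalence is definable on $U^2$.
We measure distances between pairs by the maximum over the two entries.

\head{Lemma 4.} {\it Let $X$ be a marked definable metric space.

{\rm(1)} Let $V\subset U$ be open and connected, and let $g$ and $g'$ be maps from $V$ to a metric space which are local isometries near every point.
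If they agree on a nonempty open set, then $g=g'$.

{\rm(2)} For each $p\in U^2$ there is $\epsilon>0$ such that every germ from $p$ to $p$ extends to an $\epsilon$-isomorphism.}

\pf{Proof.} Let $g$ be a local isometry such that $x$ and $y=g(x)$ are in $U_0$, and let $k$ be the dimension at $x$.
The tuples $a\in A(x)^k$ near $x$ for which $\phi_a$ has invertible differential at $x$ form a nonempty open set.
As $A(y)$ is dense, one of them satisfies $g(a)\in A(y)^k$.
Then $g^{-1}=\phi_a^{-1}\circ\phi_{g(a)}$ is of class $C^1$ near $y$, and by symmetry $g$ is so near $x$.
Therefore, transporting definable charts of $U_0$ by standard isometries, we obtain a $C^1$ atlas of $U$ which consists of definable charts and for which all local isometries of $U$ are of class $C^1$.

Next we show that {\it a local isometry which fixes $x\in U$ and whose differential at $x$ is the identity is the identity near $x$}.
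We use Bochner's averaging \cite{B}, and we can assume $x\in U_0$.
For small $\epsilon$, the group $G$ of isometries of $B(x,\epsilon)$ fixing $x$ is compact in the uniform topology by Ascoli's theorem.
Given $g_0\in G$, choose as above $b\in(A(x)\cap B(x,\epsilon))^k$ such that $\phi_b$ is a $C^1$ chart at $x$ and $g_0^{-1}(b)\in A(x)^k$.
For $g$ near $g_0$ we have $g=\phi_b^{-1}\circ\phi_{g^{-1}(b)}$ on a fixed neighborhood of $x$.
By this formula and compactness of $G$, the differential of $g$ at $x'$ is continuous in $(g,x')\in G\times B(x,\epsilon')$ for some $\epsilon'>0$.
Let $\psi$ be a chart with $\psi(x)=0$, and $\lambda(g)$ the differential of $g$ at $x$ in this chart.
Using the Haar measure, set
$$\Psi=\int_G\lambda(g)^{-1}\circ\psi\circ g\ dg.$$
Then $\Psi$ is a $C^1$ chart at $x$, and $\Psi\circ g=\lambda(g)\circ\Psi$ for all $g\in G$.
This proves the assertion.

(1) The set of points where $g$ and $g'$ have the same germ is open.
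Let $x\in V$ be in its closure.
Near $x$, the map $g^{-1}\circ g'$ is a local isometry which fixes $x$ and is the identity on an open set adherent to $x$.
Being of class $C^1$, it has the identity as its differential at $x$, and so it is the identity near $x$.
Hence the set is also closed.

(2) Taking the differentials at $x_1$ and $x_2$, we identify the group of germs from $p$ to $p$ with a subgroup $H$ of a product of two general linear groups.
It is definable because the germs have standard representatives.
A definable subgroup is locally closed, hence closed, and it has finitely many components.
For large integers $j$, let $H_j\subset H$ be the image of the compact group of $1/j$-isomorphisms from $p$ to $p$.
By continuity of $\lambda$, the $H_j$ are compact subgroups.
They increase, and their union is $H$.
By Baire's theorem one of them is open in $H$, and hence of finite index.
Therefore $H_j=H$ for large $j$.\qed

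\head{Lemma 5.} {\it Let $X$ be a marked definable metric space.
There are definable sets $U^2=F_0\supset F_1\supset\cdots\supset F_\nu=\emptyset$, each closed in $U^2$ and a union of equivalence classes, with the following property.
Set $S_i=F_i-F_{i+1}$, and for a marked metric space $Y$ let $S_i(Y)$ be the set of pairs in $Y^2$ equivalent to pairs in $S_i$.
Then for any $p\in S_i$ and $q\in S_i(Y)$ there is $\delta>0$ such that, whenever $p'\in S_i$ and $q'\in S_i(Y)$ are within $\delta$ of $p$ and $q$ respectively, every germ from $p'$ to $q'$ extends to a $\delta$-isomorphism.}

\pf{Proof.} Let $\sigma:U^2\to U^2$ be a definable map which chooses one representative in each equivalence class.
Let $r(p)$ be the supremum of $\delta\le1$ such that every germ from $p$ to $\sigma(p)$ extends to a standard $\delta$-isomorphism.
The function $r$ is definable.
Any two germs from $p$ to $\sigma(p)$ differ by a germ from $p$ to $p$, so $r(p)>0$ by Lemma 4(2) and $(*)$.
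If $g$ is a germ from $p$ to $q\in U^2$ and $g'$ is one from $q$ to $\sigma(q)=\sigma(p)$, then $g=g'^{-1}\circ(g'\circ g)$.
Hence $g$ extends to a $\delta$-isomorphism for every $\delta<\min\{r(p),r(q)\}$.

Suppose that $F_i\ne\emptyset$ is defined.
Let $D$ be the set of points of $F_i$ near which $r|_{F_i}$ has a positive lower bound.
It is definable and open in $F_i$.
It is dense because $r|_{F_i}$ is continuous on a dense open subset.
Let $S_i$ be the set of pairs in $U^2$ equivalent to pairs in $D$.
An $\eta$-isomorphism from $p$ carries each pair near $p$ to an equivalent pair, and hence preserves $F_i$ near $p$.
Thus $S_i$ is open in $F_i$.
The set $F_{i+1}=F_i-S_i$ is closed and of smaller dimension than $F_i$, so the construction stops.

Given $p$ and $q$, take $\eta$-isomorphisms $\alpha$ from $p$ to some $\tilde p\in D$ and $\beta$ from $q$ to some $\tilde q\in D$.
Choose $\delta<\eta/2$ so that $r>\delta$ at the points of $F_i$ within $\delta$ of $\tilde p$ or $\tilde q$.
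If $g$ is a germ from $p'$ to $q'$, then $\beta\circ g\circ\alpha^{-1}$ is a germ between two such points, and it extends to a $\delta$-isomorphism.
The maps $\alpha$ and $\beta$ restrict to $\delta$-isomorphisms from $p'$ and from $q'$.
Hence $g$ also extends.\qed\vskip2mm

Now let $X$ be a compact marked definable metric space.
For any marked metric space $Y$, including $X$, set
$$\rho(y)=\min\{1,\,d(y,Y-U(Y))\},\quad K_s(Y)=\{\rho\ge s\},\quad\Omega_s(Y)=\{\rho>s\},$$
where $\rho=1$ if $U(Y)=Y$.
We omit the symbol $(Y)$ when $Y=X$.
{\it We add the function $(y,y')\mapsto\rho(y)$ to the markings}, and we apply Lemma 5 with these enlarged markings.
This does not change $U(Y)$, which depends only on the metrics.

Set $\mu(x_1,x_2)=\min\{\rho(x_1),\rho(x_2)\}$.
The values of $\mu|_{S_i}$ at its local maximum points, strict or not, form a countable set, since each is the maximum on a member of a countable base.
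This set is definable, and hence finite.
Fix $s_0>0$ so small that $(0,2s_0)$ contains no such value for any $i$ and $\rho$ is definably trivial over $(0,2s_0)$.
We identify $\rho^{-1}((0,2s_0))$ with $Q\times(0,2s_0)$, where $Q$ is a compact definable set, possibly empty.
Consider the following conditions on $Y$:
\begin{enumerate}
\item[(i)] Every pair in $U(Y)^2$ is equivalent to a pair in $U^2$.
\item[(ii)] For each $s>0$ there is $\delta>0$ such that, for every $y\in K_s(Y)$, there is a standard isometry from some ball $B(x,\delta)$ of $X$ onto $B(y,\delta)$.
\item[(iii)] For all $s,\epsilon>0$ there is $t<s$ such that every point of $\Omega_t(Y)$ is within $\epsilon$ of a point of $K_s(Y)$.
\end{enumerate}
They are metric sentences, and $X$ satisfies them.
Indeed, (i) is trivial and (iii) follows from compactness.
For (ii), cover $K_s$ by finitely many open sets on each of which some $\phi_a$, $a\in X^m$, is injective, and take a Lebesgue number and the identity maps.

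\head{Lemma 6.} {\it Assume that $Y$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
Then every isomorphism $f:\Omega_{s_0}\to\Omega_{s_0}(Y)$ extends to an isomorphism $U\to U(Y)$.}

\pf{Proof.} By (i), the sets $S_i(Y)$ form a partition of $U(Y)^2$, and local properties of the $S_i$ and $\mu$ pass to $Y$.
In particular $\bigcup_{j\ge i}S_j(Y)$ is closed in $U(Y)^2$.
For $0<s\le s_0$, the choice of $s_0$ gives two facts.
\begin{enumerate}
\item[(a)] Each pair in $S_i\cap K_s^2$ is a limit of pairs in $S_i\cap\Omega_s^2$, and the same holds in $Y$.
Taking diagonal pairs, we see that $K_s$ and $K_s(Y)$ are the closures of $\Omega_s$ and $\Omega_s(Y)$.
\item[(b)] Each point of $K_s$ has arbitrarily small connected open neighborhoods $V$ such that $V\cap\Omega_s$ is nonempty and connected.
Each component of $\Omega_s$ meets $\Omega_{s_0}$.
\end{enumerate}
Here (a) holds because $s$ is not a local maximum value, and (b) because of the product structure and local connectedness of definable sets.

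Let $s$ be the infimum of $t\in(0,s_0]$ such that $f$ extends to an isomorphism $\Omega_t\to\Omega_t(Y)$.
These extensions agree by (b) and Lemma 4(1).
So they define an isomorphism $f:\Omega_s\to\Omega_s(Y)$.
If $s=0$, the proof is finished.
We assume $s>0$ and obtain a contradiction in four steps.

First, $f$ extends to an isomorphism $K_s\to K_s(Y)$.
Indeed, a Cauchy sequence in $K_s(Y)$ eventually lies in a ball $B(y,\delta/2)$ with $y\in K_s(Y)$ and $\delta$ as in (ii), and it converges because $X$ is compact.
Hence $f$ extends continuously to $K_s$.
The image is compact and contains $\Omega_s(Y)$, so it is $K_s(Y)$ by (a).

Secondly, $f$ carries $S_i\cap K_s^2$ into $S_i(Y)$.
This is clear for $p\in\Omega_s^2$, which is equivalent to $f(p)$.
In general, let $p\in S_i$ and $f(p)\in S_j(Y)$.
By (a), $f(p)$ is in the closure of $S_i(Y)$, and so $j\ge i$.
The same argument for $f^{-1}$ gives $i\ge j$.

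Thirdly, for each $p=(x_1,x_2)\in K_s^2$ there is an isomorphism $g_p$, from an open neighborhood of $\{x_1,x_2\}$ onto an open subset of $Y$, which agrees with $f$ on the part of its domain in $\Omega_s$.
To see this, let $p\in S_i$, and take $\delta$ from Lemma 5 for $p$ and $f(p)$.
Choose neighborhoods $V_j\subset B(x_j,\delta/2)\cap U$ of $x_j$ as in (b).
By (a) there is $p'\in S_i\cap\Omega_s^2\cap(V_1\times V_2)$.
The germ of $f$ from $p'$ to $f(p')$ extends to a $\delta$-isomorphism, whose domain contains $V_1\cup V_2$.
By Lemma 4(1) it agrees with $f$ on $V_1\cap\Omega_s$ and on $V_2\cap\Omega_s$.
Let $g_p$ be its restriction to $V_1\cup V_2$.

Fourthly, we paste these maps.
Using the $g_{(x,x)}$, $x\in Q\times\{s\}$, we find a finite open cover $\{O_l\}$ of $Q$, a number $\eta\in(0,s)$, and local isometries on the sets $O_l\times(s-\eta,s+\eta)$ which agree with $f$ where $\rho>s$.
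Each component of the intersection of two of these sets meets $\Omega_s$.
By Lemma 4(1), these maps and $f$ define one map $\hat f:\Omega_{s-\eta}\to Y$, which is a local isometry near every point.
By the same lemma and (b), $\hat f=g_p$ near $x_1$ and near $x_2$ for every $p=(x_1,x_2)\in K_s^2$.
Hence the pairs at which $\hat f$ preserves the distance and the marking form a neighborhood of $K_s^2$ in $X^2$.
As $X$ is compact, this neighborhood contains $\Omega_t^2$ for some $t\in(s-\eta,s)$.
Thus $\hat f|_{\Omega_t}$ is an isomorphism onto an open neighborhood of the compact set $K_s(Y)$.
By (iii) its image contains $\Omega_{t'}(Y)$ for some $t'\in(t,s)$.
Since $\hat f$ preserves $\rho$, it carries $\Omega_{t'}$ onto $\Omega_{t'}(Y)$.
This contradicts the definition of $s$.\qed

\head{Definition 3.} We reduce proper spaces to compact ones as follows.
Let $Y$ be a metric space and $b\in Y^k$, $k\ge1$.
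Set $Y^+=Y\cup\{\infty\}$, $h_j(y)=1/(1+d(y,b_j))$, $h_j(\infty)=0$ and $h=h_1$.
As $h$ is 1-Lipschitz, the formulas
$$d^+(y,y')=\min\{d(y,y'),\,h(y)+h(y')\},\qquad d^+(y,\infty)=h(y)$$
define a metric on $Y^+$, which agrees with $d$ near each point of $Y$.
We mark $Y^+$ by
$$(y,y')\mapsto\big(h_1(y),\ldots,h_k(y),\ h(y)^2h(y')^2d(y,y')\big),$$
where the last entry is 0 if $y$ or $y'$ is $\infty$.
It is continuous because $d(y,y')\le1/h(y)+1/h(y')$.
The marking determines $\infty$, the $b_j$ and $d$.
Hence, for $a\in X^k$, the isomorphisms $X^+\to Y^+$ are exactly the extensions of the isometries $X\to Y$ which carry $a$ to $b$.
If $X$ is proper, then $X^+$ is compact.
If $X$ is also definable, we regard $X^+$ as a marked definable metric space through the continuous injection $x\mapsto(h(x)x/(1+|x|),h(x))$, $\infty\mapsto0$.

\section{Proof of Theorems}
{\it Proof of Theorem 1.}
Let $X$ and $Y$ be compact sets, definable in o-minimal structures $\mathcal S$ and $\mathcal S'$ respectively, and let $f:X\to Y$ be a homeomorphism.
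We call $A\subset X$ {\it common} if $A$ is $\mathcal S$-definable and $f(A)$ is $\mathcal S'$-definable.
We call a nonnegative continuous function $g$ on $X$ {\it common} if $g$ is $\mathcal S$-definable and $g\circ f^{-1}$ is $\mathcal S'$-definable.
Fix any metric which induces the topology of $X$.
We prove the following more general statement:\vskip1mm

\noindent Statement 1. {\it Assume that each point of $X$ is the zero set of a common function.
Let $A_j$ be finitely many closed common sets, and $\epsilon>0$.
Then there are a compact polyhedron $P$, an $\mathcal S$-definable homeomorphism $\alpha:P\to X$, an $\mathcal S'$-definable homeomorphism $\beta:P\to Y$ and an isotopy $\tau_t$, $0\le t\le1$, of $X$ such that the $\alpha^{-1}(A_j)$ are subpolyhedra, $\tau_0=\id$, $\tau_t(A_j)=A_j$, each $\tau_t$ moves points by less than $\epsilon$, and $f\circ\tau_1\circ\alpha=\beta$.}\vskip1mm

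This implies Theorem 1.
Indeed, if $f$ is an isometry then the functions $d(\cdot,a)$ are common, and if $\mathcal S=\mathcal S'$ then $f\circ\tau_1=\beta\circ\alpha^{-1}$ is definable.
For proper spaces, we apply the statement to $X^+\to Y^+$, formed with base points which correspond under $f$, and to $A_1=\{\infty\}$.

We prove Statement 1 by induction on $\dim X$.
It is trivial if $X$ is finite, so let $\dim X>0$.
Let $\mathcal A$ be the set of common functions.
For each frame $u$, choose $\eta(u)$ so small that Lemma 1 holds both for $u$ and the $A_j$ in $X$ and for $u\circ f^{-1}$ and the $f(A_j)$ in $Y$, and that the sets $C(\delta)$ concerned have diameter $<\epsilon$.
Apply Lemma 2, and write $C_i$, $L_i$ and $a_i$ for the sets and the points given by $u^i$ and $\delta^i$.
We have homeomorphisms
$$\kappa_i:v*L_i\to C_i\quad\text{and}\quad\kappa'_i:v*f(L_i)\to f(C_i)$$
as in Lemma 1, definable in $\mathcal S$ and $\mathcal S'$ respectively.
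The set $X'=\bigcup_iL_i$ is closed and common.
By Lemma 2, $X$ is the disjoint union of $X'$ and the sets $C_i-L_i$.
Since $C_i$ is a cone over $L_i$, we have $\dim X'<\dim X$.

Apply the induction hypothesis to $f|_{X'}$ and the sets $L_i$ and $A_j\cap X'$.
We obtain $P'$, $\alpha'$, $\beta'$ and $\tau'_t$.
The subpolyhedron $P'_i=\alpha'^{-1}(L_i)$ satisfies $\beta'(P'_i)=f(L_i)$.
Let $P$ be the union of $P'$ and cones $v_i*P'_i$, whose vertices lie in independent new directions.
Extend $\alpha'$ to $v_i*P'_i$ by the cone of $\alpha'|_{P'_i}$ followed by $\kappa_i$.
Extend $\beta'$ in the same way by $\kappa'_i$.
We obtain homeomorphisms $\alpha:P\to X$ and $\beta:P\to Y$, definable in the respective structures.
Both $\alpha^{-1}(A_j)$ and $\beta^{-1}(f(A_j))$ are the union of $\alpha'^{-1}(A_j\cap X')$ and the cones $v_i*\alpha'^{-1}(A_j\cap L_i)$ with $a_i\in A_j$.
Hence $\tau=f^{-1}\circ\beta\circ\alpha^{-1}$ preserves each $A_j$, $C_i$ and $a_i$, and it equals $\tau'_1$ on $X'$.

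It remains to join $\id$ to $\tau$.
Extend $\tau'_t$ conewise through the $\kappa_i$ to an isotopy $\xi_t$ of $X$.
The homeomorphism $\omega=\xi_1^{-1}\circ\tau$ is the identity on $X'$, and it preserves each $A_j$, $C_i$ and $a_i$.
Identify $C_i$ with its cone, and let $z\mapsto tz$ denote the contraction with ratio $t$ to the vertex.
Set $\omega_0=\id$.
For $0<t\le1$, set $\omega_t(tz)=t\omega(z)$ for $z\in C_i$, and $\omega_t=\id$ outside the sets $tC_i$.
This is the Alexander isotopy from $\id$ to $\omega$.
Both $\xi_t$ and $\omega_t$ preserve the $A_j$, because $A_j\cap C_i$ is empty or a subcone.
They also preserve the $C_i$, whose diameters are $<\epsilon$.
Therefore $\tau_t=\xi_t\circ\omega_t$ is the required isotopy.\qed

\pf{Proof of Theorem 2.}
We first treat compact marked spaces.\vskip1mm

\noindent Statement 2. {\it For every compact marked definable metric space $X$, there is a metric sentence $\Phi_X$ which holds in a marked metric space $Y$ if and only if $Y$ is isomorphic to $X$.}\vskip1mm

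We proceed by induction on $\dim X$.
If $X$ is empty, the sentence says that $Y$ is empty.
Otherwise $Z=X-U$ is compact and of smaller dimension by Lemma 3, so we have $\Phi_Z$.
We use the notation and the enlarged markings of Lemma 6.

There is a tuple $c\in X^N$, for some $N$, such that $\phi_c$ is injective on $K_{s_0}$.
Indeed, by $(*)$ and compactness, distances to finitely many points distinguish any two distinct points of $K_{s_0}$ at distance less than some $\delta>0$.
The pairs $(x,x')$ in $K_{s_0}^2$ at distance $\ge\delta$ form a compact set, and $d(\cdot,x)$ distinguishes the entries of all pairs near $(x,x')$.
So finitely many more points suffice.

Let $\Phi_X$ be the conjunction of (i), (ii), (iii) and the following two metric sentences:
\begin{enumerate}
\item[(iv)] For some $c'\in Y^N$, the set $\{(x,y)\in K_{s_0}\times K_{s_0}(Y):\phi_c(x)=\phi_{c'}(y)\}$ is the graph of an isomorphism $K_{s_0}\to K_{s_0}(Y)$.
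\item[(v)] The set $U(Y)$ is dense in $Y$, and $Y-U(Y)$ satisfies $\Phi_Z$.
\end{enumerate}
Then $X$ satisfies $\Phi_X$, and so does every isomorphic space.
Conversely, let $Y$ satisfy $\Phi_X$.
By (iv) and Lemma 6 there is an isomorphism $f:U\to U(Y)$.
As $U(Y)$ is dense and $X$ is complete, $f^{-1}$ extends to a map $g:Y\to X$ which preserves the distance and the marking.
Being injective, $g$ carries $Y-U(Y)$ into $Z$.
By (v), $Y-U(Y)$ is isometric to $Z$, and a distance-preserving map of a compact metric space into itself is surjective.
Hence $g(Y-U(Y))=Z$, and $g$ is an isomorphism.
This proves Statement 2.

Now let $X$ be proper and $a\in X^k$, $k\ge1$.
The metric and the marking of $Y^+$ are defined from $d$ and $b$.
So the assertion that $Y^+$ satisfies $\Phi_{X^+}$ is a metric formula in $b$, each quantifier over $Y^+$ being split into one over $Y$ and the case of $\infty$.
By Definition 3 it is the required formula.
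For the sentence, take $k=1$ and put an existential quantifier on $b$.\qed

\pf{Proof of Corollary.}
A metric formula defines a definable set when it is interpreted in a definable space or in a definable family of spaces.
Hence the assertions on orbits and on families follow from Theorem 2.

Let $G$ be the isometry group, with the compact-open topology.
In each of the finitely many components of $U$, choose a point $x$ and a tuple as in $(*)$ for $x$.
Let $a\in X^k$ be the list of all these points.
An isometry which fixes $a$ is the identity near each chosen $x$.
It is then the identity on $U$ by Lemma 4(1), and on $X$ by density.
Thus the map $G\ni g\mapsto g(a)\in X^k$ is injective.
It is continuous, and it is proper by Ascoli's theorem.
So $G$ is homeomorphic to a definable set.
In particular $G$ has finitely many components, and it is locally Euclidean at some point and hence everywhere.
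A locally Euclidean topological group is a Lie group by the theorem of Gleason, Montgomery and Zippin \cite{M-Z}.\qed

\pf{Proof of Theorem 3.}
We check that the sentence of Theorem 2 can be computed.
We use Tarski's decision procedure, and the fact that a nonempty semialgebraic set defined over the rationals has a point with algebraic coordinates.
The empty space is trivial.
Otherwise choose an algebraic base point and pass to $X^+$, so that we are in the situation of Statement 2.

The sets $M$, $\Sigma$, $U_0$, $U$, the function $\rho$ and the equivalence on $U^2$ were defined by explicit first-order formulas.
Definable choice is effective, so we obtain formulas for $\sigma$, $r$, the $F_i$ and the finite set of local maximum values.
We recognize when $F_i$ is empty.
Next we enumerate positive rational numbers $s_0$ and formulas with rational coefficients, until $(0,2s_0)$ misses that finite set and the formula defines a trivialization of $\rho$ over $(0,2s_0)$.
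These conditions are decidable.
The search stops, because the real parameters in a semialgebraic trivialization can be replaced by algebraic ones.
In the same way we find $N$ and an algebraic tuple $c$.
Lastly, $\Phi_Z$ is computed recursively.

Thus we obtain a metric sentence without real parameters which characterizes $X$.
Substituting the formulas for $Y$ and its metric, we turn it into a sentence on the real field, which Tarski's procedure decides.\qed

\head{Remark.} {\it Theorems 1 and 3 hold also when $X$ and $Y$ are compactifiable in the sense of} \cite{S2}, {\it i.e., definably isometric to dense definable subsets of compact definable metric spaces.}\vskip1mm

Indeed, regard $X$ as such a subset, and set $X_0=X$ and $X_{i+1}=\overline{X_i}-X_i$.
The dimensions decrease, so only finitely many $X_i$ are nonempty, and the closed sets $\overline{X_i}$ determine $X$.
An isometry $X\to Y$ is the same as an isometry $\overline X\to\overline Y$ which carries each $\overline{X_i}$ onto $\overline{Y_i}$.
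We apply Statement 1 with $A_i=\overline{X_i}$, and Statement 2 with the distances to the nonempty $\overline{X_i}$ as the marking.
In the semialgebraic case the compactifications are found by enumeration, as in the last proof.

\pf{Proof of Theorem 4.}
We identify $\R/\Z$ with the boundary of a square through a PL parametrization by $[0,1]$.

(1) Let $T_t$ and $T'_t$ be the quotients of $\R^2$ by the lattices $\Z(t,0)+\Z(0,1)$ and $\Z(t,t)+\Z(0,1)$ respectively.
Give each the minimum of $1/4$ and the flat distance as its metric, and identify it with $(\R/\Z)^2$ by the given basis.
A vector of length $<1/4$ has coordinates of absolute value $<1/2$ in either basis.
Hence only nine translates enter the formula for the metric on $[0,1)^2$, and the families are semialgebraic.

An isometry preserves lengths of curves, and hence the flat metrics.
So one exists if and only if an orthogonal map carries the second lattice onto the first.
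As $t>1$, the only unit vectors of the first lattice are $\pm(0,1)$.
Such a map is therefore diagonal, and it carries $(t,t)$ to $(\pm t,\pm t)$, which forces $t\in\Z$.
Conversely, the lattices coincide if $t\in\Z$.

(2) By the negative solution of Hilbert's tenth problem \cite{Mat}, there is $n$ such that no algorithm decides whether a polynomial $P\in\Z[x_1,\ldots,x_n]$ has a zero in $\Z^n$.
Let $\|\cdot\|$ denote the Euclidean distance to $\Z^n$.
On $W=\R^n\times(\R/\Z)^n$, set
$$d((x,\theta),(x',\theta'))=|x-x'|+\min\{1/4,\ |x-x'|+\|\theta-\theta'-(x-x')\|\}.$$
This is a proper metric.
It is semialgebraic, because the minimum is $1/4$ unless $|x-x'|<1/4$.
(This way of hiding a twist by truncation is taken from the example in \cite{S2}.)
The non-semialgebraic subset $\Lambda=\{(x,x\bmod\Z^n):x\in\R^n\}$ is isometric to the semialgebraic space $E=\R^n$ with the metric $|x-x'|+\min\{1/4,|x-x'|\}$.

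Given $P$, compute a positive continuous semialgebraic function $\epsilon$ on $\R^n$ such that $|x'-x|<\epsilon(x)$ implies $|P(x')-P(x)|<1/2$.
A small rational multiple of $(1+|x|^2)^{-\deg P}$ will do for $P\ne0$.
Set
$$W_P=\{(x,\theta)\in W:\|\theta\|\ge\epsilon(x)\ \text{ or }\ |P(x)|\ge1/2\},$$
which is closed.
An integer zero $x$ of $P$ gives the point $(x,0)$ of $\Lambda-W_P$.
Conversely, a point of $\Lambda-W_P$ gives $x'\in\Z^n$ with $|P(x')|<1$.
Thus $\Lambda\subset W_P$ if and only if $P$ has no integer zero.

Form $W^+$ and $E^+$ with the origins as base points, identify $E^+$ with $\Lambda\cup\{\infty\}$, and let $W_P^+$ be the compact subspace $W_P\cup\{\infty\}$ of $W^+$.
Set $\psi_0=h$ and $\psi_i=h^2x_i/3$ for $1\le i\le n$, with value 0 at $\infty$.
These functions are semialgebraic both on $W^+$ and on $E^+$.
Since $|x_i|\le1/h$, we have $|\psi_i|\le h\le1$.
For two points of $W$ at distance $d$, where $h$ takes values $h\ge h'$, we have
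$$|h^2x_i-h'^2x'_i|\le2h|x_i|(h-h')+|x_i-x'_i|\le3d.$$
Hence all $\psi_i$ are 1-Lipschitz for $d^+$.

Set $R=100(n+1)$.
Add points $w_0,\ldots,w_n$ to $E^+$ and to $W_P^+$, at mutual distance $R$ and so that $w_i$ is at distance $R+10i+\psi_i(y)$ from each old point $y$.
The triangle inequalities hold, because the $\psi_i$ are 1-Lipschitz, the old distances are at most 2, and the new ones lie in $[R-1,\,1.1R]$.
Let $X$ and $Y_P$ be the resulting compact semialgebraic metric spaces.
The space $X$ does not depend on $P$, and it embeds isometrically in $Y_P$ if $\Lambda\subset W_P$.

Conversely, let $g:X\to Y_P$ be an isometric embedding.
As $E^+$ is connected and infinite and the $w_i$ are isolated, $g(E^+)\subset W_P^+$.
Comparing the distances from $g(E^+)$, we see $g(w_i)=w_i$.
So $g$ preserves every $\psi_i$.
It follows that $g(x)=(x,\theta(x))$ on $E$ for some map $\theta$ with $\theta(0)=0$.
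For $x'$ near $x$ the metric $d^+$ agrees with $d$, and equality of the distances gives $\|\theta(x)-\theta(x')-(x-x')\|=0$.
Thus $\theta(x)-x$ is locally constant modulo $\Z^n$, and hence zero.
Therefore $\Lambda=g(E)\subset W_P$.

We have shown that $X$ embeds isometrically in $Y_P$ if and only if $P$ has no integer zero, which proves (2).\qed

\end{document}
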